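# A short proof, with corrected constants, of the error-rate expansion for the centroid classifier of smoothed functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carroll, Delaigle and Hall (2013) expanded the error rate of the functional centroid classifier in terms of the bandwidths used to smooth the training curves and the new curve. We give a short, self-contained proof of this expansion, based on one inequality for a pair of normal variables and on low-order moments of the smoother. The proof needs less smoothness and fewer moments than the original, and it removes one of the remainder terms. It also shows that the published statement needs correcting. In particular, the two bias constants involve the mean of a population on the decision boundary, where the published constants have its overall mean. An example shows that the correction is necessary.

## 1. Introduction

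A curve that is recorded with noise at finitely many points is usually smoothed before it is classified, and the amount of smoothing affects the probability of a mistake. Carroll, Delaigle and Hall (2013), referred to below as CDH, quantified this effect. Their main result, Theorem 1, expands the error rate of the centroid classifier in the bandwidth $h$ used for the new curve and the bandwidth $h_1$ used for the training curves. Later work has given consistency results and risk bounds for other classifiers based on presmoothed curves; see, for example, Dai, Müller and Yao (2017) and Tan, Jian and Zang (2026). We know of no proof of the expansion other than the original one.

That proof approximates the conditional mean and the conditional variance of the classification statistic separately. It uses uniform bounds on the smoothed noise, an expansion of the covariance function of the smoothed curve, a binomial series for the reciprocal of the standard deviation, and a higher-order expansion of the normal distribution function.

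None of these steps is needed here. Let $D$ be the change that smoothing makes to the statistic. We show that the change in error rate is, up to sign, $E(WD)$ plus a remainder controlled by $E(D^2)$, where the weight $W$ depends only on the true curves. Since the statistic is a difference of two squared norms, $D$ is found by expanding two squares. The expansion can then be read off.

The theorem cannot be proved exactly as printed, for three reasons. Two variances in its statement carry an extra factor, each bias constant lacks a term, and the lower bound on the bandwidths allows cases where the classifier is undefined. We prove the theorem with these points corrected, and show in Section 3.2 why each needs correcting. The other two classifiers studied by CDH are not considered.

Several ingredients come from earlier work. From CDH we take the splitting of the smoother into bias and noise, the conditioning on everything except the new curve, and the observation that integration reduces the variance of the noise. Expansions of error rates for normal populations go back at least to Okamoto (1963). Our Lemma 1 is a quantitative normal case of a known rule, by which the derivative of a probability is a density times a conditional mean; see, for example, Gouriéroux, Laurent and Scaillet (2000). The properties of local linear weights that we derive are of a standard kind; see Fan and Gijbels (1996) and Tsybakov (2009, Section 1.6).

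## 2. Model and methodology

### 2.1. Model

For $k=0,1$, let $g_{k1},\ldots,g_{kn_k}$ be random functions on a compact interval $\mathcal I$, drawn from a population $\Pi_k$ with mean $\mu_k$ and covariance $G_k$. A new function $g$ comes from one of the two populations. The data are

$$
Y_{kji}=g_{kj}(X_{kji})+\varepsilon_{kji}\quad(1\le i\le m_{kj}),\qquad
Y_i=g(X_i)+\varepsilon_i\quad(1\le i\le m).
$$

All curves, design points and errors are independent. The design points have density $f_X$ on $\mathcal I$, and the law of an error depends only on the population. We write $P_k$ and $E_k$ for probability and expectation when $g$ comes from $\Pi_k$. Limits are taken as $n=n_0+n_1\to\infty$.

### 2.2. Estimating the curves and their means

Consider one curve, observed at $N$ points and smoothed with kernel $K$ and bandwidth $\lambda$. Put $u_i=(x-X_i)/\lambda$. The local linear estimator at $x$ is $\sum_i w_i(x)Y_i$, where

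$$
w_i(x)=\frac{K(u_i)}{N\lambda}\,\frac{U_2-U_1u_i}{U_0U_2-U_1^2},\qquad
U_\ell=\frac1{N\lambda}\sum_{i=1}^N u_i^\ell K(u_i). \tag{2.1}
$$

Taking $(N,\lambda)=(m,h)$ gives $\hat g$, and taking $(N,\lambda)=(m_{kj},h_1)$ gives $\hat g_{kj}$. Put

$$
\hat\mu_k=\frac1{n_k}\sum_j\hat g_{kj},\qquad \bar g_k=\frac1{n_k}\sum_j g_{kj}.
$$

### 2.3. Constructing the classifier

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the inner product and norm of $L^2(\mathcal I)$. The centroid classifier uses the sign of

$$
S=\|\hat g-\hat\mu_0\|^2-\|\hat g-\hat\mu_1\|^2
=\langle\hat\mu_1-\hat\mu_0,\,2\hat g-\hat\mu_0-\hat\mu_1\rangle. \tag{2.2}
$$

Its error rate under $\Pi_k$ is $\mathrm{err}_k=P_k\{(-1)^kS>0\}$. If a denominator in (2.1) vanishes somewhere, $S$ may be given any value. We compare $S$ with

$$
T=\|g-\bar g_0\|^2-\|g-\bar g_1\|^2,\qquad
T_\infty=\|g-\mu_0\|^2-\|g-\mu_1\|^2. \tag{2.3}
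$$

## 3. Theoretical properties

### 3.1. Expansion of the error rate

Put $\delta=\mu_1-\mu_0$, $\bar\delta=\bar g_1-\bar g_0$, $\kappa=\int K^2$, $\kappa_2=\int u^2K(u)\,du$ and $\nu_k=n_k^2(\sum_jm_{kj}^{-1})^{-1}$. We regard $G_k$ also as an integral operator. Under $P_k$, the mean and variance of $T$ given the training curves are

$$
\beta_{k0}=\langle\bar\delta,2\mu_k-\bar g_0-\bar g_1\rangle,\qquad
\sigma_k^2=4\langle\bar\delta,G_k\bar\delta\rangle, \tag{3.1}
$$

and the mean and variance of $T_\infty$ are

$$
b_{k0}=\langle\delta,2\mu_k-\mu_0-\mu_1\rangle,\qquad
\tau_k^2=4\langle\delta,G_k\delta\rangle. \tag{3.2}
$$

Define

$$
\gamma_k=\mu_k-2b_{k0}\tau_k^{-2}G_k\delta. \tag{3.3}
$$

For Gaussian $g$ this is $E_k(g\mid T_\infty=0)$, the mean of $\Pi_k$ on the limiting decision boundary.

The conditions are as follows.

**(3.4)** (a) The errors from $\Pi_k$ have mean zero, variance $\sigma_{\varepsilon k}^2$ and a finite fourth moment; (b) $f_X$ is continuous and strictly positive on $\mathcal I$.

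**(3.5)** For $k=0,1$: (a) under $P_k$ the process $g$ is Gaussian, and $\tau_k>0$; (b) its paths are twice continuously differentiable, with $E_k\sup|g''|^4<\infty$.

**(3.6)** (a) $h,h_1\to0$ and $m\min(h,h_1)\ge A\log n$; (b) $K$ is a continuous, symmetric, compactly supported probability density; (c) the ratios $m_{kj}/m$ and $n_0/n_1$ are uniformly bounded away from zero and infinity, and $m\le n^{C_2}$ for some $C_2$.

Here $A$ is a sufficiently large constant, depending only on $K$, $f_X$ and the constants in (3.6)(c).

**Theorem 1.** *Suppose that (3.4)–(3.6) hold. Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and put $\alpha_k=(-1)^k\tau_k^{-1}\phi(b_{k0}/\tau_k)$. Then, for $k=0,1$,*

$$
\begin{aligned}
\mathrm{err}_k={}&\mathrm{err}_{k0}+h^2c_k+h_1^2c_{k1}+\frac{d_{k0}}{\nu_0h_1}+\frac{d_{k1}}{\nu_1h_1}\\
&+O(m^{-1})+o\Big(h^2+h_1^2+\frac1{\nu_0h_1}\Big),
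\end{aligned}\tag{3.7}
$$

*where $\mathrm{err}_{k0}=E_k\Phi\{(-1)^k\beta_{k0}/\sigma_k\}$ and*

$$
\begin{aligned}
c_k&=\kappa_2\alpha_k\langle\delta,\gamma_k''\rangle,\\
c_{k1}&=\kappa_2\alpha_k\{\langle\gamma_k-\mu_1,\mu_1''\rangle-\langle\gamma_k-\mu_0,\mu_0''\rangle\},\\
d_{kr}&=(-1)^r\alpha_k\sigma_{\varepsilon r}^2\,\kappa\int_{\mathcal I}f_X^{-1}\qquad(r=0,1).
\end{aligned}\tag{3.8}
$$

The proof is in the Appendix. The remainder in CDH contains a further term, $O\{(mh)^{-2}\}$, which (3.7) shows to be unnecessary.

### 3.2. Comparison with the published statement

Apart from the lower bound in (3.6)(a), discussed in Remark 3, our conditions follow from those of CDH. Only the moment in (3.5)(b) needs comment. CDH assume that a Hölder constant of $g''$ has all moments finite, and this controls the oscillation of $g''$. By the mean value theorem, $g''$ is somewhere equal to twice a fixed second divided difference of $g$, which is a normal variable. Hence $\sup|g''|$ has all moments finite.

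**Remark 1 (The constants).** CDH define $\sigma_k^2$ and $\tau_k^2$ with $4\kappa_2$ in place of the factor $4$ in (3.1) and (3.2). Once that is corrected, their leading term and their $d_{kr}$ agree with ours. Their bias constants are

$$
c_k^*=\kappa_2\alpha_k\langle\delta,\mu_k''\rangle,\qquad
c_{k1}^*=-\kappa_2\alpha_k\langle\delta,\mu_{1-k}''\rangle,
$$

which are (3.8) with $\gamma_k$ replaced by $\mu_k$. Thus

$$
c_k-c_k^*=-\frac{2\kappa_2\alpha_kb_{k0}}{\tau_k^2}\langle\delta,(G_k\delta)''\rangle,\qquad
c_{k1}-c_{k1}^*=-\frac{2\kappa_2\alpha_kb_{k0}}{\tau_k^2}\langle G_k\delta,\delta''\rangle.
$$

Since $|b_{k0}|=\|\delta\|^2>0$, the published constants are right exactly when these two inner products vanish. The missing terms describe the effect of smoothing on the variance of the statistic. The corresponding variance terms appear in Section A.3 of CDH, as $\tau_{k0}$ and $\tau_{k1}$, but are omitted from the last display of their Section A.5.

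**Remark 2 (A counterexample to the published constants).** Let $\mathcal I=[0,1]$, with uniform design and standard normal errors. Take $g(x)=Ze^x$, where $Z\sim N(2k-1,1)$ under $\Pi_k$. Then $T_\infty$ is a positive multiple of $Z$, so $\gamma_k=0$, and (3.8) gives $c_k=c_{k1}=0$. This is what one would expect: to first order the bias only rescales $e^x$, and the decision boundary stays at $Z=0$.

Now take $n_0=n_1$, $m=m_{kj}=n$, $h=n^{-1/5}$ and $h_1=n^{-1/4}$, with a Lipschitz kernel. The conditions of CDH and of Theorem 1 both hold, and $\mathrm{err}_k\to\Phi(-1)$.

The published leading term tends to $\Phi(-\kappa_2^{-1/2})$, which is wrong unless $\kappa_2=1$. If $\kappa_2=1$, then $c_k^*=-\phi(1)/2$ and $c_{k1}^*=\phi(1)/2$. The published expansion is then in error by a nonzero multiple of $h^2$, while its remainder is $o(h^2)$. Interchanging the two bandwidths shows that $c_{k1}^*$ is also wrong.

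**Remark 3 (Lower bound on the bandwidths).** For $\lambda=h,h_1$, CDH ask that $n^{1-C}\lambda\to\infty$ for some $C>0$. This implies our lower bound when $m$ is at least of order $n$. In general, however, the condition has to involve $m$. For instance, their assumptions permit $m\asymp n^{1/4}$ and $\lambda=n^{-1/2}$. Then $m\lambda\to0$, and (2.1) is $0/0$ on most of $\mathcal I$.

The natural repair, $m^{1-C}\lambda\to\infty$, implies our bound, because CDH also assume that $m$ is at least a positive power of $n$. In fact our bound holds whenever their argument applies. If $K$ is supported on $[-1,1]$, a given subinterval of length $3\lambda$ contains none of a curve's design points with probability at least $e^{-Cm\lambda}$, and the estimator is then undefined on its middle third. Lemma 1 of CDH requires this probability to be smaller than every power of $n^{-1}$, which forces $m\lambda/\log n\to\infty$. We make no claim for bandwidths below the bound in (3.6)(a).

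## Appendix: Proof of Theorem 1

### A.1. Preliminary results

Fix $k$, drop it from $P_k$ and $E_k$, and let $r=0,1$ index the training samples. The letters $c$ and $C$ denote positive constants that do not depend on $n$. Put

$$
s=(-1)^k,\qquad \rho=h^2+h_1^2+(\nu_0h_1)^{-1}.
$$

Since $\nu_0\asymp\nu_1\asymp nm$, we have $\rho\to0$.

Comparing a curve with the line through its two end values shows, by (3.5), that $\sup|g|$ and $\sup|g'|$ have finite fourth moments. This justifies the differentiations under expectations below. Together with normality, it also shows that $\|g\|$ has all moments finite. Since $\bar g_r-\mu_r$ has the law of $n_r^{-1/2}(g_{r1}-\mu_r)$,

$$
E\|\bar g_r-\mu_r\|^p=O(n^{-p/2})\quad\text{for all }p\ge1,\qquad
E\|\bar g_r''-\mu_r''\|^4\to0. \tag{A.1}
$$

We use two lemmas, which are proved in Sections A.4 and A.5.

**Lemma 1.** *Let $(T,D)$ be a possibly degenerate normal pair, with $ET=\beta$ and $\operatorname{var}T=\sigma^2>0$. Put*

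$$
w(T;\beta,\sigma)=\sigma^{-1}\phi(\beta/\sigma)\{1-\beta(T-\beta)/\sigma^2\}.
$$

*Then, for $s=\pm1$ and an absolute constant $C$,*

$$
\big|P\{s(T+D)>0\}-P(sT>0)-sE\{w(T;\beta,\sigma)D\}\big|\le C\sigma^{-2}E(D^2).
$$

For the second lemma, write

$$
\hat g=g+B+\Delta,\qquad \hat\mu_r=\bar g_r+B_r+\Delta_r.
$$

Here $B=\sum_iw_ig(X_i)-g$ and $\Delta=\sum_iw_i\varepsilon_i$, and $B_r$ and $\Delta_r$ are the averages of the corresponding quantities over the $r$th training sample. Local linear estimators can have infinite variance (Seifert and Gasser, 1996), so moments are taken after excluding irregular designs.

**Lemma 2.** *There is an event $\mathcal E$, determined by the design points and of probability $1-O(m^{-1})$, on which all the estimators are defined. Conditional on $\mathcal E$, the following hold.*

*(a) $E\|h^{-2}B-\frac12\kappa_2g''\|^4\to0$ and $E\|h_1^{-2}B_r-\frac12\kappa_2\mu_r''\|^4\to0$.*

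*(b) $\nu_rh_1E\|\Delta_r\|^2\to\sigma_{\varepsilon r}^2\kappa\int f_X^{-1}$ and $E\|\Delta_r\|^4=O\{(\nu_rh_1)^{-2}\}$.*

*(c) Let $\Delta_*$ be $\Delta$ or $\Delta_r$. Let $V$ be a random function, with $E\|V\|^2<\infty$, determined by the variables other than the errors in $\Delta_*$. Then $\langle V,\Delta_*\rangle$ has mean zero given those variables, and $E\langle V,\Delta_*\rangle^2\le Cm^{-1}E\|V\|^2$.*

In Sections A.2 and A.3 we condition on $\mathcal E$ throughout. This changes $\mathrm{err}_k$ by $O(m^{-1})$. The curves and errors keep their joint law and remain independent of the design.

### A.2. Linearisation of $\mathrm{err}_k$

Put $D=S-T$. Given everything except $g$, both $S$ and $T$ are affine in $g$, so $(T,D)$ is conditionally normal. The conditional mean and variance of $T$ are $\beta_{k0}$ and $\sigma_k^2$. Moreover $\sigma_k>0$ almost surely, because $\langle G_k\delta,\bar\delta\rangle$ is normal with nonzero mean. Hence $P(sT>0)=\mathrm{err}_{k0}$.

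The triangle inequality for $\|G_k^{1/2}\cdot\|$ gives $|\sigma_k-\tau_k|\le C\|\bar\delta-\delta\|$. By Markov's inequality and (A.1) with $p\ge2C_2$, it follows that $P(\sigma_k<\tau_k/2)=O(m^{-1})$. Define

$$
W=w(T;\beta_{k0},\sigma_k)\,1(\sigma_k\ge\tau_k/2),
$$

which depends only on the true curves. Apply Lemma 1 conditionally on the event $\sigma_k\ge\tau_k/2$, and take expectations. This gives

$$
\mathrm{err}_k=\mathrm{err}_{k0}+sE(WD)+O\{E(D^2)+m^{-1}\}. \tag{A.2}
$$

By (A.1), $W$ converges in probability to $W_\infty=w(T_\infty;b_{k0},\tau_k)$. Also $|W|\le C(1+|Z|)$, where $Z=(T-\beta_{k0})/\sigma_k$ is standard normal, so the convergence holds in mean square. Since $\operatorname{cov}\{g(x),T_\infty\}=2(G_k\delta)(x)$, we have

$$
sE(W_\infty)=\alpha_k,\qquad sE(W_\infty g)=\alpha_k\gamma_k,\qquad sE(W_\infty g'')=\alpha_k\gamma_k''. \tag{A.3}
$$

### A.3. Calculation of $E(WD)$ and $E(D^2)$

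Put $R_r=g-\bar g_r$ and $Q_r=B-B_r$. By (2.2) and (2.3),

$$
D=\sum_r(-1)^r\big\{\|R_r+Q_r+\Delta-\Delta_r\|^2-\|R_r\|^2\big\}.
$$

When the squares are expanded, the two copies of $\|\Delta\|^2$ cancel. Thus $D=D_1+D_2+D_3$, where

$$
\begin{aligned}
D_1&=\sum_r(-1)^r\langle2R_r+Q_r,Q_r\rangle,\\
D_2&=\|\Delta_0\|^2-\|\Delta_1\|^2,\\
D_3&=2\sum_r(-1)^r\{\langle R_r+Q_r-\Delta_r,\Delta\rangle-\langle R_r+Q_r,\Delta_r\rangle\}.
\end{aligned}
$$

Each term is handled by one part of Lemma 2.

By part (a), (A.1) and the Cauchy–Schwarz inequality,

$$
D_1=\kappa_2h^2\langle\delta,g''\rangle
+\kappa_2h_1^2\{\langle g-\mu_1,\mu_1''\rangle-\langle g-\mu_0,\mu_0''\rangle\}+o(\rho),
$$

where the remainder is measured in root mean square. Hence $E(D_1^2)=O(\rho^2)$ and, by (A.3),

$$
sE(WD_1)=h^2c_k+h_1^2c_{k1}+o(\rho).
$$

The term $D_2$ does not involve the curves, so it is independent of $W$. Part (b) gives $E(D_2^2)=O(\rho^2)$ and

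$$
sE(WD_2)=\{\alpha_k+o(1)\}E(D_2)=\frac{d_{k0}}{\nu_0h_1}+\frac{d_{k1}}{\nu_1h_1}+o(\rho).
$$

Each inner product in $D_3$ has the form in part (c), with $E\|V\|^2=O(1)$. Therefore $E(WD_3)=0$ and $E(D_3^2)=O(m^{-1})$.

Substituting these results into (A.2), and using $\rho^2=o(\rho)$, we obtain (3.7). ∎

### A.4. Proof of Lemma 1

Replacing $(T,D)$ by $s(T,D)/\sigma$, we may assume that $s=\sigma=1$. Put $e^2=E(D^2)$ and

$$
L=E\{w(T;\beta,1)D\}=\phi(\beta)\{ED-\beta\operatorname{cov}(T,D)\}.
$$

Then $|L|\le e$. If $e>1/2$, the quantity to be bounded is at most $1+e\le6e^2$.

Suppose that $e\le1/2$. For $0\le t\le1$, put $v(t)=\operatorname{var}(T+tD)$ and $z(t)=(\beta+tED)v(t)^{-1/2}$, so that

$$
p(t):=P(T+tD>0)=\Phi\{z(t)\}.
$$

We have $1/4\le v\le9/4$, $|v'|\le3e$ and $|v''|\le2e^2$. The identity

$$
z'=v^{-1/2}ED-zv'/(2v)
$$

gives $p'(0)=L$ and $|z'|\le Ce(1+|z|)$. Differentiating it gives $|z''|\le Ce^2(1+|z|)$. Therefore

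$$
|p''|=\phi(z)\,|z''-z(z')^2|\le Ce^2(1+|z|)^3\phi(z)\le Ce^2,
$$

and so $|p(1)-p(0)-L|\le Ce^2$. ∎

### A.5. Proof of Lemma 2

Rescaling the kernel and the bandwidths together leaves the estimators, $\kappa_2\lambda^2$ and $\kappa/\lambda$ unchanged. We may therefore assume that $K$ is supported on $[-1,1]$. We first consider a single curve, in the notation of (2.1).

*The event $\mathcal E$.* Choose an interval $J\subset[0,1]$, of length $4\theta>0$, on which $K\ge c$. Divide $\mathcal I$ into equal cells of length between $\theta\lambda/2$ and $\theta\lambda$. Call the design regular if every cell contains between half and twice its expected number of points.

By Chernoff's bound, a binomial variable with mean $M$ falls outside $[M/2,2M]$ with probability at most $2e^{-M/8}$. Here $M\ge cm\lambda\ge cA\log n$, and the $n+1$ designs have $O(nm)$ cells in all. Since $m\le n^{C_2}$, the event $\mathcal E$ that all the designs are regular has probability $1-O(m^{-1})$ when $A$ is large enough.

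*Bounds on the weights.* For a regular design, $|U_\ell|\le U_0\le C$ throughout $\mathcal I$. For large $n$ and each $x\in\mathcal I$, one of the intervals $x\pm\lambda J$ lies in $\mathcal I$, and it contains three consecutive cells. In the identity

$$
U_0U_2-U_1^2=(N\lambda)^{-2}\sum_{i<i'}K(u_i)K(u_{i'})(u_i-u_{i'})^2,
$$

keep only the pairs with one point in the first of these cells and one in the third. There are at least $c(N\lambda)^2$ such pairs, each with $|u_i-u_{i'}|\ge\theta/2$. Hence $U_0U_2-U_1^2\ge c$, and so $|w_i|\le CK(u_i)/(N\lambda)$. Consequently

$$
\sum_i|w_i|\le C,\qquad N\lambda\sum_iw_i^2\le C,\qquad \int_{\mathcal I}|w_i|\le C/m. \tag{A.4}
$$

*Limits of the weights.* Fix an interior point $x$. For continuous $\varphi$ supported on $[-1,1]$, the sum $(N\lambda)^{-1}\sum_i\varphi(u_i)$ has mean tending to $f_X(x)\int\varphi$ and variance $O\{(N\lambda)^{-1}\}$. Thus $(U_0,U_1,U_2)\to f_X(x)(1,0,\kappa_2)$ in probability. It follows that $w_i=\{1+o_p(1)\}K(u_i)/\{N\lambda f_X(x)\}$, uniformly in $i$. Taking $\varphi=u^2K$ and $\varphi=K^2$ gives

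$$
\sum_iw_iu_i^2\to\kappa_2,\qquad N\lambda\sum_iw_i^2\to\kappa/f_X(x) \tag{A.5}
$$

in probability. These limits persist when we condition on $\mathcal E$, as we do from now on. They hold whichever curve is selected for each $n$. Hence they, and the limits deduced from them below, are uniform over the curves.

*Part (a).* By (2.1), $\sum_iw_i=1$ and $\sum_iw_iu_i=0$. Taylor's theorem therefore shows that the bias of a curve $g$ at $x$, divided by $\lambda^2$, is

$$
\tfrac12\sum_iw_iu_i^2g''(\xi_i),\qquad |\xi_i-x|\le\lambda.
$$

By (A.4) this is bounded by $C\sup|g''|$. By (A.4), (A.5) and the continuity of $g''$, its difference from $\frac12\kappa_2g''(x)$ tends to zero in probability at each interior $x$. Dominated convergence shows that the fourth power of this difference has expected integral tending to zero. This proves the claim for $B$. The claim for $B_r$ follows by averaging over the training curves, using Minkowski's inequality and (A.1).

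*Part (b).* List the errors of the $r$th sample by a single index, and write $\Delta_r=\sum_ia_i\varepsilon_i$, where each $a_i$ is a local linear weight divided by $n_r$. Given the design,

$$
E\{\Delta_r(x)^2\}=\sigma_{\varepsilon r}^2\sum_ia_i(x)^2,\qquad
E\{\Delta_r(x)^4\}\le C\Big\{\sum_ia_i(x)^2\Big\}^2.
$$

By the definition of $\nu_r$, the quantity $\nu_rh_1\sum_ia_i^2$ is a convex combination, with nonrandom coefficients, of the quantities $N\lambda\sum_iw_i^2$ for the $n_r$ curves. By (A.4) and (A.5), it is bounded and its expectation tends to $\kappa/f_X(x)$ at interior points. Both claims follow on integrating over $x$, using $\|\Delta_r\|^4\le C\int\Delta_r^4$ for the second.

*Part (c).* In either case $\Delta_*=\sum_ia_i\varepsilon_i$, where (A.4) gives $\sum_i|a_i|\le C$ and $\int|a_i|\le C/m$. Given the other variables, $\langle V,\Delta_*\rangle$ has mean zero. By the Cauchy–Schwarz inequality, used as in Schur's test, its conditional variance is at most

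$$
C\sum_i\langle V,a_i\rangle^2
\le C\sum_i\Big(\int|a_i|\Big)\Big(\int|a_i|V^2\Big)
\le Cm^{-1}\|V\|^2.
$$

Taking expectations completes the proof. ∎

## References

Carroll, R. J., Delaigle, A. and Hall, P. (2013). Unexpected properties of bandwidth choice when smoothing discrete data for constructing a functional data classifier. *Ann. Statist.* **41** 2739–2767. arXiv:1312.5082.

Dai, X., Müller, H.-G. and Yao, F. (2017). Optimal Bayes classifiers for functional data and density ratios. *Biometrika* **104** 545–560.

Fan, J. and Gijbels, I. (1996). *Local Polynomial Modelling and Its Applications.* Chapman & Hall, London.

Gouriéroux, C., Laurent, J.-P. and Scaillet, O. (2000). Sensitivity analysis of Values at Risk. *J. Empirical Finance* **7** 225–245.

Okamoto, M. (1963). An asymptotic expansion for the distribution of the linear discriminant function. *Ann. Math. Statist.* **34** 1286–1301.

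Seifert, B. and Gasser, T. (1996). Finite-sample variance of local polynomials: Analysis and solutions. *J. Amer. Statist. Assoc.* **91** 267–275.

Tan, R., Jian, M. and Zang, Y. (2026). Semi-supervised classification for noisy functional data with application to astronomical spectra. arXiv:2603.29215.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer, New York.
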